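# Forney's Erasure/List Exponents Are Not Universally Achievable by Any Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider erasure/list decoding over an unknown discrete memoryless channel. Huleihel, Weinberger and Merhav gave a formula for the largest fraction of Forney's exponents that one decoder can guarantee over a family of channels under random coding. We strengthen their theorem in two ways. First, we determine all pairs of channel-dependent exponents that are universally achievable under random coding. It follows that the largest fraction equals the lower bound of Merhav and Feder, as those authors conjectured. Second, we prove converses for arbitrary codes. If the family surrounds a strictly positive channel whose mutual information equals the rate, then at small thresholds no code of the given composition achieves any positive fraction. For binary symmetric channels in an open range of parameters, we determine the region achieved by the best codes, and show that an arbitrarily short interval of uncertainty causes a loss. Finally, we show that training can increase the achievable fraction.

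## I. Introduction

In ordinary decoding over a discrete memoryless channel (DMC), the receiver can attain the random coding exponent without knowing the channel [3]. A receiver that may erase, or output a list, has two exponents to balance. Forney [2] found the optimal rule for a known channel and bounded its exponents. Telatar and Gallager [4] gave further bounds for fixed composition codes. Somekh-Baruch and Merhav [5] computed the exact ensemble exponents, and Tridenski and Zamir [6] showed that Forney's bound is exact for the i.i.d. ensemble in the erasure mode.

For unknown channels, Csiszár and Körner [3, Theorem 10.11] proposed erasure decoders based on empirical mutual information. Moulin [8] and Weinberger and Merhav [9] optimized over larger, but still restricted, classes of decoders. The recent universal rule of Elkayam and Feder [10] attains weakened forms of Forney's exponents.

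Merhav and Feder [7] asked for the largest fraction $\xi^*(R,T)$ of Forney's exponent, at rate $R$ and threshold $T$, that can be guaranteed on all channels of a family at once. They derived a lower bound $\xi_L(R,T)$ and conjectured that it is tight. The closest work to ours is that of Huleihel, Weinberger and Merhav [1], whose main theorem is a single-letter characterization of $\xi^*(R,T)$. From numerical examples they concluded that $\xi^*<1$ and $\xi_L<\xi^*$ can both occur.

That theorem concerns a one-parameter set of targets, and only the average code of an ensemble. It leaves open whether a better code removes the loss. This paper establishes the following.

1. We find the entire region of universally achievable random coding exponents, when both targets are arbitrary functions of the channel (Theorem 1).
2. In particular, $\xi^*=\xi_L$ in both the erasure and list modes, provided vanishing denominators in $\xi_L$ are read correctly (Corollary 1). This proves the conjecture of [7] and corrects the second conclusion of [1].
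3. We give a single-letter converse for arbitrary codes (Theorem 2). It determines the best-code fraction for a class of DMC families, including families where the fraction is zero.
4. For binary symmetric channels (BSCs) in an open range of parameters, the region of Theorem 1 is exactly the region of the best codes (Theorem 3).

We do not determine the best-code region for every family. Section V shows that it can be strictly larger than the random coding region.

Several of our tools have earlier sources. The decoder of Theorem 1 combines the pairwise comparisons of [4], [9], [11] with the competitive Neyman–Pearson idea of Levitan and Merhav [12]. The sufficiency of its condition (iii) is essentially the bound of [7]. Theorem 2 uses an auxiliary receiver, as do Somekh-Baruch's bounds for ordinary decoding [13]. Theorem 3 adapts the distance distribution method of Litsyn [14] and Barg and McGregor [15], and its case of one channel without erasures is contained in [15]. An outer bound for a known channel with erasures appears in [11]. We know of no earlier converse that matches Forney's trade-off for a BSC at positive rate and threshold.

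Section II fixes notation and Section III describes the model. Section IV states the results and compares them with earlier ones. Section V treats training. Proofs are in Section VI and the Appendix.

## II. Notation Conventions

The alphabets $\mathcal X,\mathcal Y$ are finite, vectors are boldface, and logarithms are natural. A channel applied to vectors denotes its memoryless extension. The joint type of $(\mathbf x,\mathbf y)$ is $\hat Q_{\mathbf{xy}}$. We write $H$, $I$ and $D$ for entropy, mutual information and divergence, $h$ for binary entropy, and $|t|^+=\max\{t,0\}$. The symbol $\doteq$ means equality up to a factor $e^{o(n)}$, and $\asymp$ means equality up to a polynomial factor depending only on the alphabets.

We fix a rate $R>0$ and a type $P_X$ of full support. The blocklength $n$ runs through the values for which $nP_X$ is integral. For BSCs, $P_X$ is uniform and $W_p$ has crossover probability $p$. We put $\beta(p)=\log\frac{1-p}{p}$, and let $q<1/2$ solve $h(q)=\log2-R$.

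## III. Model Formulation and Short Background

### A. Known Channel

Let $\{W_\theta:\theta\in\Theta\}$ be any family of DMCs. A decoder for a code $\{\mathbf x_1,\dots,\mathbf x_M\}$ is a collection of sets $\mathcal R_m\subseteq\mathcal Y^n$, and it lists $m$ when $\mathbf y\in\mathcal R_m$. Put

$$
\varepsilon_1(\theta)=\frac1M\sum_m W_\theta(\mathcal R_m^c|\mathbf x_m),\qquad
\varepsilon_2(\theta)=\frac1M\sum_m\sum_{m'\ne m}W_\theta(\mathcal R_m|\mathbf x_{m'}).
$$

Thus $\varepsilon_1$ is the total error probability and $\varepsilon_2$ is the mean number of wrong messages listed. For disjoint regions, $\varepsilon_2$ is the undetected error probability.

The *ensemble* consists of $M=\lceil e^{nR}\rceil$ independent codewords, uniform on the type class of $P_X$. Forney's decoder minimizes $\varepsilon_1+e^{nT}\varepsilon_2$ for each code. Let $E_1(\theta)=E_1(R,T,\theta)$ be the exponent of its ensemble average of $\varepsilon_1$.

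All joint distributions $Q,\tilde Q$ below have $X$-marginal $P_X$. Let $\mathcal D$ be the set of pairs $(\tilde Q,Q)$ with $\tilde Q_Y=Q_Y$. Write $D_\theta(Q)=D(Q\|P_X\times W_\theta)$ and

$$
E_r(R,\theta)=\min_Q\{D_\theta(Q)+|I(Q)-R|^+\},\qquad E_{sp}(R,\theta)=\min_{I(Q)\le R}D_\theta(Q).
$$

For $0\le s\le\rho\le1$, define

$$
E_{\theta\theta'}(s,\rho)=\min\big\{(1-s)D_\theta(\tilde Q)+sD_{\theta'}(Q)+sI(\tilde Q)+(\rho-s)I(Q)\big\}. \tag{1}
$$

The minimum is over the pairs in $\mathcal D$ for which both divergences are finite, and is $+\infty$ if there are none. Up to rearrangement, this is the function that defines $\xi_L$ in [1], [7]. For BSCs with $0<p,p'<1$ it equals [7, Section 6]

$$
E_{pp'}(s,\rho)=\rho\log2-\log\big[p^{1-s}+(1-p)^{1-s}\big]-\rho\log\big[p'^{\,s/\rho}+(1-p')^{s/\rho}\big]. \tag{2}
$$

We need the fixed composition counterpart of the result of [6]. It is proved in the Appendix.

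**Lemma 1.** For $T>0$,

$$
\begin{aligned}
E_1(\theta)&=\max_{0\le s\le\rho\le1}\{E_{\theta\theta}(s,\rho)-\rho R-sT\}\\
&=\min_{\mathcal D}\max\{D_\theta(\tilde Q)+|I(Q)-R|^+,\ D_\theta(Q)+I(\tilde Q)-R-T\},
\end{aligned} \tag{3}
$$

and every maximizer has $s<1$. Moreover, $E_r(R+T,\theta)\le E_1(\theta)\le E_r(R,\theta)$, and $E_1(\theta)>0$ if $I(P_X\times W_\theta)=R+T$.

### B. Unknown Channel

A *profile* is a pair of arbitrary functions $A,B:\Theta\to\mathbb R$. For a code and a decoder, let

$$
K_n=\sup_{\theta\in\Theta}\big\{e^{nA(\theta)}\varepsilon_1(\theta)+e^{nB(\theta)}\varepsilon_2(\theta)\big\}.
$$

The profile is *ensemble-achievable* if decoders can be chosen so that $\mathbb E K_n\le e^{o(n)}$. It is *code-achievable* if $K_n\le e^{o(n)}$ for some sequence of decoders and codes of composition $P_X$ with $M\doteq e^{nR}$. The first property implies the second.

Assume that $E_1$ is finite, as it always is for $T>0$. The fraction $\xi^*(R,T)$ of [1], [7] is the supremum of the $\xi\in[0,1]$ for which $(\xi E_1,\ \xi E_1+T)$ is ensemble-achievable. Define $\xi^{\rm opt}(R,T)\ge\xi^*(R,T)$ in the same way with code-achievability.

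Two remarks show that these definitions lose no generality.

1. Erasure decoders are covered. They satisfy $\varepsilon_2\le\varepsilon_1$, so only $B\ge A$ is of interest. In that case, erasing whenever the list size is not one increases $\varepsilon_1$ by at most $\varepsilon_2$ and does not increase $\varepsilon_2$.
2. For BSC families, our converses cover all binary codes. For even $n$, some translate of any code has at least a fraction $1/(n+1)$ of balanced words. Keeping those words and translating their regions multiplies $K_n$ by at most $n+1$.

## IV. Results

### A. The exact random coding region

Let $g_A(Q)=\sup_\theta\{A(\theta)-D_\theta(Q)\}$, and consider the decoder

$$
\mathcal R_m=\Big\{\mathbf y:\ g_A(\hat Q_{\mathbf x_m\mathbf y})>\max_{m'\ne m}\big|I(\hat Q_{\mathbf x_{m'}\mathbf y})-R\big|^+\Big\}. \tag{4}
$$

**Theorem 1.** For every family and every profile, the following are equivalent.

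(i) $(A,B)$ is ensemble-achievable.

(ii) For every $\theta'\in\Theta$,

$$
B(\theta')\le\inf\big\{D_{\theta'}(Q)+I(\tilde Q)-R:\ (\tilde Q,Q)\in\mathcal D,\ g_A(\tilde Q)>|I(Q)-R|^+\big\}.
$$

(iii) For every $(\theta,\theta')\in\Theta^2$ there are $0\le s\le\rho\le1$ with

$$
(1-s)A(\theta)+sB(\theta')\le E_{\theta\theta'}(s,\rho)-\rho R .
$$

When these conditions hold, the decoder (4) keeps $\mathbb EK_n$ polynomially bounded.

The decoder (4) does not involve $B$. Given $A$, it therefore maximizes the second exponent on all channels simultaneously. Condition (iii) shows that a profile is achievable on a family as soon as it is achievable on each subfamily of at most two channels.

For example, (ii) recovers the Csiszár–Körner profile

$$
A(\theta)=E_r(R+\Delta,\theta),\qquad B(\theta)=E_r(R,\theta)+\Delta,\qquad\Delta\ge0. \tag{5}
$$

Here $g_A(\tilde Q)\le|I(\tilde Q)-R-\Delta|^+$, so every pair in (ii) has $I(\tilde Q)-R>\Delta+|I(Q)-R|^+$.

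**Corollary 1.** For every real $T$ with $E_1$ finite,

$$
\xi^*(R,T)=\min\Big\{1,\ \inf_{\theta,\theta'}\ \sup_{0\le s\le\rho\le1}\frac{E_{\theta\theta'}(s,\rho)-\rho R-sT}{(1-s)E_1(\theta)+sE_1(\theta')}\Big\}, \tag{6}
$$

where $t/0$ means $+\infty$ for $t\ge0$ and $-\infty$ for $t<0$. This fraction is itself achievable.

Apart from the convention for $t/0$, the right side is $\xi_L(R,T)$. The same proofs apply to the i.i.d. ensemble used in [7]: drop the constraint on $X$-marginals and replace $I(Q)$ by $D(Q\|P_X\times Q_Y)$.

**Corollary 2.** Let $T>0$, and let $p\in(0,1/2)$ satisfy $E_1(p)>0$. For every $p'>p$ sufficiently close to $p$, the BSC family $\{p,p'\}$ has $\xi^*(R,T)<1$.

### B. A converse for arbitrary codes

Let $G$ be a distribution of $(X,Y,U)$ with $X\sim P_X$ and $U$ finite-valued. We also write $G$ for its marginals and conditionals, and put $V(y|x)=G(y|x)$. Define

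$$
k(x,y,x')=\sum_u G(u|x,y)\,\frac{G(u|x')}{G(u)} .
$$

Let $\Pi(G)$ be the set of distributions $\pi$ of $(X,Y,U,X')$ such that:

- $(X,Y,U)\sim G$;
- $X'-(X,U)-Y$ is a Markov chain;
- for each $u$, the matrix $[\pi(x,x',u)]_{x,x'}$ is symmetric and positive semidefinite.

**Theorem 2.** Let $(A,B)$ be code-achievable. Suppose that $D_\theta(P_X\times V)<A(\theta)$, that $I(X;U)<R$, and that $W_{\theta'}(y|x)>0$ whenever $G(y)>0$. Then

$$
B(\theta')\le\max_{\pi\in\Pi(G)}\mathbb E_\pi\log\frac{V(Y|X)\,k(X,Y,X')}{W_{\theta'}(Y|X')}-R. \tag{7}
$$

To apply the theorem, write $V^{[t]}(y|x)=tV(y|x)+(1-t)\sum_{x'}P_X(x')V(y|x')$.

**Corollary 3.** Let $T>0$ and $\Theta_+=\{\theta:E_1(\theta)>0\}$.

(a) Let $\theta\in\Theta_+$ have $W_\theta$ strictly positive, and let $P_X\times V$ attain $E_{sp}(R+T,\theta)$. If the family contains $V^{[t]}$ for some $0\le t<R/(R+T)$, then $\xi^{\rm opt}\le E_{sp}(R+T,\theta)/E_1(\theta)$.

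(b) Suppose that $\Theta_+$ is nonempty, and that each $\theta\in\Theta_+$ satisfies the hypotheses of (a) and has $E_r(R+T,\theta)=E_{sp}(R+T,\theta)$. Then

$$
\xi^{\rm opt}(R,T)=\xi^*(R,T)=\inf_{\theta\in\Theta_+}\frac{E_{sp}(R+T,\theta)}{E_1(\theta)} .
$$

(c) Let $W$ be strictly positive with $I(P_X\times W)=R$. If the family contains $W^{[t]}$ for all $t$ near $1$, then $\xi^{\rm opt}(R,T)=0$ for all sufficiently small $T>0$.

Part (c) covers every neighborhood of $W$, and every interval of BSCs with $q$ in its interior. The next bound applies even when every channel in the family supports the rate.

**Corollary 4.** Let $(A,B)$ be code-achievable on a BSC family containing $p$ and $p'$, with $0<p'\le q$. If $0<a<q$ and $D(a\|p)<A(p)$, then

$$
B(p')\le h(q)-h(a)+aD(q\|p')+(1-a)\,D\Big(q+(1-2q)\tfrac{q-a}{1-a}\,\Big\|\,p'\Big). \tag{8}
$$

Taking $a=p=p'$ gives $B\le C-R+O((C-R)^2)$ as $R$ approaches the capacity $C$. Hence the slope at capacity of Forney's decision feedback exponent is optimal among codes with a positive erasure exponent.

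### C. The exact region of the best codes

**Theorem 3.** Let $p_0\in(0,1/2)$, $Z=2\sqrt{p_0(1-p_0)}$ and $R_0=\log\frac2{1+Z}$. Suppose that

$$
h\Big(\frac{(1-\sqrt Z)^2}{2(1+Z)}\Big)<R<\frac{R_0^2}{R_0-2\log Z}. \tag{9}
$$

(a) There is $\eta>0$ with the following property. On any BSC family $\Theta\subseteq[p_0-\eta,p_0+\eta]$, a profile whose values lie within $\eta$ of $R_0-R$ is code-achievable if and only if it satisfies condition (iii) of Theorem 1.

(b) There is $\eta'>0$ such that $\xi^{\rm opt}(R,T)=\xi^*(R,T)$ whenever $0<T<\eta'$ and $\Theta\subseteq[p_0-\eta',p_0+\eta']$. This value is less than one if $\Theta$ contains an interval.

The range (9) is nonempty for all $p_0$ near $1/2$. Indeed, with $z=1-Z$, its endpoints are $O(z^2\log(1/z))$ and $z/10+o(z)$. For $p_0=0.3$ it contains $[0.0042,0.0083]$. For a single channel, part (a) says that Forney's trade-off is optimal over all codes in this range.

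### D. Discussion and Comparison with Previous Results

Consider (3) for a BSC with $p<1/2$. Define $a,b$ by $\beta(a)=(1-s)\beta(p)$ and $\beta(b)=(s/\rho)\beta(p)$. By (2), the partial derivatives of the concave objective are

$$
\partial_s=\beta(p)(b-a)-T,\qquad \partial_\rho=h(q)-h(b). \tag{10}
$$

They vanish at $b=q$ and $a=q-T/\beta(p)$. This point is feasible if $a>p$ and $\beta(p)\le\beta(a)+\beta(q)$, and then $E_1(p)=D(a\|p)$.

**Example 1.** Let $(R,T)=(0.05,0.15)$, as in [1, Example 1], where the worst pair is reported to be $\{0.18,0.22\}$. Here $q\approx0.3432$ and $E_1(0.18)\approx D(0.2443\|0.18)$. For $\xi$ near one we may take $a=0.244$ in (8), which gives $B(0.22)\le0.1493<T$. So no code attains Forney's exponents on both channels.

For the full family $\{0,0.01,\dots,1\}$ of that example, more is true. The channel $p=0.2$ has capacity $0.193<R+T$, while $E_1(0.2)\approx D(0.235\|0.2)>0$. Corollary 3(a) with $t=0$ gives $\xi^{\rm opt}=\xi^*=0$. The value $0.495$ reported in [1] apparently omits the channels with $E_1(\theta')=0$. The convention of [7], which assigns the value one when the denominator vanishes, has this effect at $s=1$.

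**Example 2.** For $\Theta=\{0.1,0.15\}$ and $(R,T)=(0.4,-0.25)$, [1, Example 2] reports $\xi_L=0.716$ and $\xi^*=0.727$. Corollary 1 rules out such a gap, and the larger value can also be excluded directly. Forney's bound gives $E_1(0.15)\ge0.01695$ and $E_1(0.1)\ge0.04379$. Let $\tilde Q$ and $Q$ be the BSCs with crossover probabilities $0.2083$ and $0.1$. Then

$$
I(Q)<R,\qquad D_{0.15}(\tilde Q)<0.01215,\qquad D_{0.1}(Q)+I(\tilde Q)-R-T<0.03146 .
$$

Thus condition (ii) fails at $\xi=0.72$.

## V. Decoding With Training

In the training ensemble of [1, Section V], all codewords share a prefix of length $\alpha n$, and the remaining symbols are drawn with fixed composition. It was conjectured there that $\alpha=0$ is optimal for families more general than the one tested numerically. This does not hold for all families.

**Proposition 1.** Let $T>0$ and $0<p<1/2<p'<1$, with $\log2-h(p)=R+T$ and $\log2-h(p')\le R$. The BSC family $\{p,p'\}$ has $\xi^*(R,T)=0$. For all small $\alpha>0$, the training ensemble achieves a positive fraction. In particular, $\xi^{\rm opt}>\xi^*$.

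## VI. Proofs

Each pair $(m,\mathbf y)$ contributes either to $\varepsilon_1$ or to $\varepsilon_2$. So for every code, every decoder and all $\theta,\theta'$,

$$
2K_n\ge\frac1M\sum_m\sum_{\mathbf y}\min\Big\{e^{nA(\theta)}W_\theta(\mathbf y|\mathbf x_m),\ e^{nB(\theta')}\sum_{m'\ne m}W_{\theta'}(\mathbf y|\mathbf x_{m'})\Big\}. \tag{11}
$$

### Proof of Theorem 1

We use three standard facts about a joint type $Q$ [3].

- There are $\asymp e^{nH(Q_Y)}$ vectors $\mathbf y$ of type $Q_Y$.
- A random codeword has joint type $Q$ with such a $\mathbf y$ with probability $\asymp e^{-nI(Q)}$.
- For a pair of type $Q$, we have $W_\theta(\mathbf y|\mathbf x)=e^{-n[D_\theta(Q)+H(Q_Y)-I(Q)]}$.

Condition (ii) fails exactly when some $\theta,\theta'$ and $(\tilde Q,Q)\in\mathcal D$ satisfy

$$
D_\theta(\tilde Q)+|I(Q)-R|^+<A(\theta),\qquad D_{\theta'}(Q)+I(\tilde Q)-R<B(\theta'). \tag{12}
$$

*(ii) implies (i).* Use the decoder (4), and move the supremum over $\theta$ inside the sums defining $\varepsilon_1$ and $\varepsilon_2$.

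Given $\hat Q_{\mathbf x_m\mathbf y}=\tilde Q$, the probability that $\mathbf y\notin\mathcal R_m$ is at most a polynomial times $e^{-n|g_A(\tilde Q)|^+}$. This is trivial if $g_A(\tilde Q)\le0$. Otherwise a miss requires a competitor with $I\ge R+g_A(\tilde Q)$, and the union bound applies. Types with $g_A=+\infty$ are never missed. Every other type contributes to $\mathbb E\sup_\theta e^{nA(\theta)}\varepsilon_1(\theta)$ at most a polynomial times $e^{n[g_A(\tilde Q)-|g_A(\tilde Q)|^+]}\le1$.

In $\varepsilon_2$, let $\tilde Q$ and $Q$ be the joint types of $\mathbf y$ with $\mathbf x_m$ and $\mathbf x_{m'}$. Only pairs with $g_A(\tilde Q)>|I(Q)-R|^+$ occur. Each contributes to $\mathbb E\sup_\theta e^{nB(\theta)}\varepsilon_2(\theta)$ at most a polynomial times

$$
\sup_{\theta'}e^{n[B(\theta')-D_{\theta'}(Q)-I(\tilde Q)+R]},
$$

which is at most one by (ii). There are polynomially many types, so $\mathbb EK_n$ is polynomially bounded.

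*(i) implies (ii).* Suppose that (12) holds. The arrays $n\tilde Q$ and $nQ$ form a flow through the network $\mathcal X\to\mathcal Y\to\mathcal X$, with integer supplies and demands. By integrality of network flows, their entries can be rounded up or down to give a pair of $n$-types in $\mathcal D$. Rounding does not enlarge supports. So for all large $n$ we may assume that $\tilde Q,Q$ are types satisfying (12) with a fixed positive margin.

Fix $\mathbf x_m$ and $\mathbf y$ of joint type $\tilde Q$. The number $N$ of other codewords having joint type $Q$ with $\mathbf y$ is binomial, with mean $\mu\doteq e^{n[R-I(Q)]}$. The Paley–Zygmund inequality gives $\Pr\{N\ge\mu/2\}\ge\frac18\min\{1,\mu\}$. On that event $N\ge\frac12\max\{1,\mu\}$, because $N$ is an integer. Therefore, for $u,v>0$,

$$
\mathbb E\min\{u,vN\}\ge\tfrac1{16}\min\{u\min\{1,\mu\},\ v\mu\}.
$$

Keep only these types in (11). Up to a polynomial factor, $\mathbb EK_n$ is at least

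$$
\exp\Big(n\min\big\{A(\theta)-D_\theta(\tilde Q)-|I(Q)-R|^+,\ B(\theta')-D_{\theta'}(Q)-I(\tilde Q)+R\big\}\Big).
$$

This is exponentially large for all large $n$, whatever the decoder.

*(ii) is equivalent to (iii).* Fix $\theta,\theta'$. The domain in (1) is compact and convex. If it is empty, both conditions hold for this pair. Otherwise, the three functions

$$
\begin{aligned}
f_1&=D_\theta(\tilde Q)-A(\theta),\\
f_2&=D_\theta(\tilde Q)+I(Q)-R-A(\theta),\\
f_3&=D_{\theta'}(Q)+I(\tilde Q)-R-B(\theta')
\end{aligned}
$$

are continuous and convex on it, since the input marginal is fixed. System (12) has no solution if and only if $\min\max_i f_i\ge0$. By the minimax theorem, this holds if and only if some convex combination of the $f_i$ is nonnegative everywhere. Writing its weights as $(1-\rho,\ \rho-s,\ s)$ gives (iii). ∎

### Proof of Corollary 1

Substitute $A=\xi E_1$ and $B=\xi E_1+T$ into (iii) and solve for $\xi$. The value $\xi=0$ is always allowed, by taking $s=\rho=0$. When finite, $E_{\theta\theta'}$ is continuous on the compact triangle. Hence each pair allows a closed interval of $\xi$, and the intersection of these intervals is closed. ∎

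### Proof of Corollary 2

Every maximizer in (3) has $s<1$. It also has $s>0$, since the objective equals $-\rho R$ at $s=0$.

The maximizer is unique. Indeed, all terms of (2) are concave, the middle term is strictly concave in $s$, and the last is strictly concave in $\rho$ when $s>0$. The same holds for nearby crossover probabilities. By Danskin's envelope theorem, $E_1$ is continuously differentiable near $p$, with

$$
E_1'(p)=\frac{(1-s)(p-a)+s(p-b)}{p(1-p)},
$$

where $a,b$ are as in (10). Since $s$ can be decreased within the triangle, $\partial_s\ge0$ at the maximizer. Hence $b>a$.

Now let

$$
\Phi(p')=\max_{s,\rho}\{E_{pp'}(s,\rho)-\rho R-sT-(1-s)E_1(p)-sE_1(p')\}.
$$

Then $\Phi(p)=0$, and the envelope theorem gives

$$
\Phi'(p)=s\Big[\frac{p-b}{p(1-p)}-E_1'(p)\Big]=\frac{s(1-s)(a-b)}{p(1-p)}<0 .
$$

So (iii) fails at $\xi=1$ for $p'$ slightly above $p$. Since $\xi^*$ is achievable, $\xi^*<1$. ∎

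### Proof of Theorem 2

Let $J$ be a uniform message, and generate $(\mathbf Y,\mathbf U)$ from $\mathbf X=\mathbf x_J$ through the memoryless channel $G(y,u|x)$. Draw $J'$ from the posterior of $J$ given $\mathbf U$, conditionally independently of $(J,\mathbf Y)$, and put $\mathbf X'=\mathbf x_{J'}$. With $P_{\mathbf U}$ the law of $\mathbf U$, the joint law is

$$
\Pr\{j,\mathbf y,\mathbf u,j'\}=\frac{V(\mathbf y|\mathbf x_j)\,G(\mathbf u|\mathbf x_j,\mathbf y)\,G(\mathbf u|\mathbf x_{j'})}{M^2P_{\mathbf U}(\mathbf u)} . \tag{13}
$$

Write $G(\mathbf u)=\prod_iG(u_i)$, and consider the event

$$
\mathcal F=\{P_{\mathbf U}(\mathbf U)\ge G(\mathbf U)/n,\quad J'\ne J,\quad \mathbf Y\in\mathcal R_J\}.
$$

We first show that $\Pr\{\mathcal F\}\to1$. The first condition fails with probability at most $1/n$. When it holds,

$$
\Pr\{J'=J\mid J,\mathbf U\}\le\frac{n\,G(\mathbf U|\mathbf X)}{M\,G(\mathbf U)} .
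$$

The right side tends to zero in probability, by the law of large numbers and $I(X;U)<R$. For the third condition, choose $\gamma$ strictly between $D_\theta(P_X\times V)$ and $A(\theta)$. Then

$$
\Pr\{\mathbf Y\notin\mathcal R_J\}\le\Pr\{V(\mathbf Y|\mathbf X)>e^{n\gamma}W_\theta(\mathbf Y|\mathbf X)\}+e^{n\gamma}\varepsilon_1(\theta)\to0 .
$$

Next define

$$
\Lambda=\prod_{i=1}^n\frac{W_{\theta'}(Y_i|X_i')}{V(Y_i|X_i)\,k(X_i,Y_i,X_i')}.
$$

Almost surely each factor lies in a fixed finite set of positive numbers, so $|\log\Lambda|=O(n)$. On $\mathcal F$, bound $1/P_{\mathbf U}(\mathbf u)$ in (13) by $n/G(\mathbf u)$, and then sum over all $\mathbf u$. That sum cancels the product of the $k$'s, leaving

$$
\mathbb E[\Lambda\mathbf 1_{\mathcal F}]\le\frac n{M^2}\sum_j\sum_{j'\ne j}W_{\theta'}(\mathcal R_j|\mathbf x_{j'})=\frac nM\,\varepsilon_2(\theta').
$$

Apply Jensen's inequality conditionally on $\mathcal F$. Removing the conditioning changes the mean of $\log\Lambda$ by $o(n)$. Hence

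$$
\tfrac1n\log\varepsilon_2(\theta')\ge R+\tfrac1n\mathbb E\log\Lambda-o(1).
$$

To obtain (7), it remains to check that the law $\pi$ of $(X_i,Y_i,U_i,X_i')$, averaged over $i$, belongs to $\Pi(G)$. Its $(X,Y,U)$-marginal is $G$, because the code has composition $P_X$. Given $(J,\mathbf U,J')$, the letter $Y_i$ has law $G(\cdot|X_i,U_i)$, which gives the Markov chain. Finally,

$$
\pi(x,x',u)=\frac1n\sum_i\mathbb E\big[\mathbf 1\{U_i=u\}\Pr\{X_i=x|\mathbf U\}\Pr\{X_i=x'|\mathbf U\}\big]
$$

is symmetric and positive semidefinite in $(x,x')$. ∎

### Proof of Corollary 3

(a) Suppose that a code-achievable $\xi$ has $\xi E_1(\theta)>E_{sp}(R+T,\theta)$. By continuity there is $r\in(t,1)$ with $D_\theta(P_X\times V^{[r]})<\xi E_1(\theta)$. Let $Y$ be the output of $V^{[r]}$. By convexity, $I(X;Y)\le r(R+T)$.

Let $U=Y$ with probability $t/r$, independently of $(X,Y)$, and let $U$ be an erasure symbol otherwise. Then $I(X;U)\le t(R+T)<R$, and $k(x,y,x')=V^{[t]}(y|x')/G(y)$. For $W_{\theta'}=V^{[t]}$, the bound (7) becomes

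$$
B(\theta')\le I(X;Y)-R<T .
$$

This contradicts $B=\xi E_1+T\ge T$.

(b) The profile (5) with $\Delta=T$, together with Lemma 1, gives

$$
\xi^*\ge\inf_{\theta\in\Theta_+}E_r(R+T,\theta)/E_1(\theta) \tag{14}
$$

for any family with $\Theta_+\neq\emptyset$. Under the stated hypotheses, this matches (a).

(c) The function $r\mapsto I(P_X\times W^{[r]})$ is continuous and convex, and equals $0$ at $r=0$ and $R$ at $r=1$. For small $T$ it therefore equals $R+T$ at some $r\in(1,1+T/R]$. The channel $V=W^{[r]}$ is strictly positive and belongs to the family. By Lemma 1, it has $E_{sp}(R+T)=0<E_1$. Also, $V^{[t]}=W^{[rt]}$ belongs to the family for $t$ slightly below $R/(R+T)$. Now apply (a). ∎

### Proof of Corollary 4

Fix $c\in(q,1/2)$, and put $\epsilon=(c-a)/(1-a)$ and $b=c+(1-2c)\epsilon$. Let $V=W_a$. If $Y\ne X$, set $U=Y$. If $Y=X$, obtain $U$ by flipping $Y$ with probability $\epsilon$. The channel from $X$ to $U$ is $W_c$, so $I(X;U)<R$. Moreover, $k(x,y,x')$ equals $2W_c(y|x')$ if $y\ne x$, and $2W_b(y|x')$ if $y=x$.

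For $\pi\in\Pi(G)$, put $t=\pi\{X\ne U,\ X'\ne U\}$. The matrix $[\pi(x,x',u)]$ has total mass $1/2$, and its row $x\ne u$ has mass $c/2$. The Cauchy–Schwarz inequality for positive semidefinite forms shows that the diagonal entry of this row is at least $c^2/2$. Hence $t\ge c^2$.

The Markov condition gives

$$
\pi\{Y\ne X,\ Y\ne X'\}=\frac{ta}c,\qquad \pi\{Y=X,\ Y\ne X'\}=(c-t)\Big(2-\frac ac\Big). \tag{15}
$$

So the objective in (7) is affine in $t$, with slope

$$
\frac ac\,[\beta(p')-\beta(c)]-\Big(2-\frac ac\Big)[\beta(p')-\beta(b)].
$$

The slope is nonpositive, because $p'\le c\le b$ and $a\le c$. At $t=c^2$, the probabilities in (15) are $ac$ and $(1-a)b$. Therefore

$$
B(p')\le\log2-h(a)-R+aD(c\|p')+(1-a)D(b\|p').
$$

Let $c\downarrow q$. ∎

### Proof of Theorem 3

Write $\tau(\omega)=\frac12-\sqrt{\omega(1-\omega)}$. For a binary code, let $N_d$ be the average number of codewords at distance $d$ from a codeword. We use the following form of the linear programming bounds of [14], [16], [17]. A proof is included in the Appendix.

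**Lemma 2.** Let $\mathcal J\subset(0,1/2)$ be a compact interval on which $h(\tau(\omega))<R$. There is $\kappa>0$ with the following property. For every $\omega\in\mathcal J$ and every sequence of binary codes with $M\doteq e^{nR}$ distinct words, there are a subsequence and integers $d_n\ge1$ such that $d_n/n\to w\le\omega$ and

$$
\tfrac1n\log N_{d_n}\ge R-\log2+h(\omega)+h'(\omega)(w-\omega)+\kappa(w-\omega)^2-o(1).
$$

Sufficiency in part (a) follows from Theorem 1. We prove necessity in four steps.

*Step 1: Choice of constants.* By the upper bound in (9), we can fix $\delta$ with

$$
\frac{2R}{R_0}<\delta<\frac{R_0-R}{-\log Z}. \tag{16}
$$

The lower bound in (9) says that $h(\tau(\omega_0))<R$, where $\omega_0=Z/(1+Z)$. Fix an interval $\mathcal J$ as in Lemma 2 with $\omega_0$ in its interior, and the corresponding $\kappa$.

For crossover probabilities $p,p'$ and numbers $A,B$, put

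$$
\mu_s=p^{1-s}p'^{\,s}+(1-p)^{1-s}(1-p')^s,\qquad \nu_s=p^{1-s}(1-p')^s+(1-p)^{1-s}p'^{\,s},
$$

$$
\psi(w)=\min_{0\le s\le1}\{(1-s)A+sB+(1-w)\log\mu_s+w\log\nu_s\}. \tag{17}
$$

At the minimizing $s$, put

$$
\phi_0=\frac{p^{1-s}p'^{\,s}}{\mu_s},\qquad \phi_1=\frac{p^{1-s}(1-p')^s}{\nu_s},\qquad
\zeta(w)=-2\log\Big(\sqrt{\phi_0\phi_1}+\sqrt{(1-\phi_0)(1-\phi_1)}\Big).
$$

Consider the base point $p=p'=p_0$, $A=B=R_0-R$. For $w\in[\delta/2,1/2]$, the minimizer there is $s=1/2$, and the second derivative in $s$ is bounded away from zero. Also $\psi(w)=R_0-R+w\log Z$ is affine, $(\phi_0,\phi_1)=(p_0,1/2)$, and $\zeta=R_0$. The unique maximizer of $h+\psi$ on $[0,1]$ is $\omega_0$.

By the implicit function theorem and compactness, we can choose $\eta$ so that the following hold whenever $p,p',A,B$ are within $\eta$ of the base point.

- On $[\delta/2,1/2]$, the minimizer in (17) is interior, $\psi$ is smooth, $|\psi''|\le2\kappa$, and $\delta\zeta/2>R$.
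- The maximizer $\omega$ of $h+\psi$ on $[0,1]$ lies in $\mathcal J$.
- $\min\{A,B\}>-\delta\log\big(2\sqrt{p(1-p)}\big)$.

Suppose that a code-achievable profile in this range violates (iii) at $(p,p')$. From now on, $A=A(p)$ and $B=B(p')$.

*Step 2: Minimum distance.* At least half of the messages $m$ satisfy

$$
W_p(\mathcal R_m^c|\mathbf x_m)+\sum_{m'\ne m}W_p(\mathcal R_m|\mathbf x_{m'})\le2[\varepsilon_1(p)+\varepsilon_2(p)].
$$

Discard the others, which at most doubles $K_n$. If another codeword $\mathbf x_{m'}$ is at distance $d$ from $\mathbf x_m$, the left side is at least

$$
\sum_{\mathbf y}\min\{W_p(\mathbf y|\mathbf x_m),W_p(\mathbf y|\mathbf x_{m'})\}\doteq\big(2\sqrt{p(1-p)}\big)^d .
$$

Apply the third property of Step 1 to $A(p)$ and $B(p)$. It shows that the remaining code has minimum distance at least $\delta n$ for large $n$.

*Step 3: A distance that occurs often.* By (2), $E_{pp'}(s,1)=-\log\frac{\mu_s+\nu_s}2$. The failure of (iii) at $\rho=1$ therefore gives

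$$
\min_s\{(1-s)A+sB+R-\log2+\log(\mu_s+\nu_s)\}>0 .
$$

Substitute $\log(\mu_s+\nu_s)=\max_w\{h(w)+(1-w)\log\mu_s+w\log\nu_s\}$. The resulting objective is convex in $s$ and concave in $w$, so the minimax theorem yields

$$
\sigma:=R-\log2+h(\omega)+\psi(\omega)>0 .
$$

Apply Lemma 2 at this $\omega$. By Step 2, $\delta\le w\le\omega<1/2$. In particular, $\psi'(\omega)=-h'(\omega)$. Taylor's formula gives

$$
\psi(w)\ge\psi(\omega)-h'(\omega)(w-\omega)-\kappa(w-\omega)^2 .
$$

Adding this to the bound of Lemma 2, we obtain along the subsequence

$$
\tfrac1n\log N_{d_n}+\psi(w)\ge\sigma-o(1). \tag{18}
$$

*Step 4: The pairwise contributions add up.* Take $s,\phi_0,\phi_1$ at this $w$, and write $d=d_n$. For codewords $\mathbf x_m,\mathbf x_{m'}$ at distance $d$, let $\Gamma$ be the product distribution proportional to $W_p(\mathbf y|\mathbf x_m)^{1-s}W_{p'}(\mathbf y|\mathbf x_{m'})^s$. It flips the letters of $\mathbf x_m$ with probability $\phi_1$ where the two codewords differ, and with probability $\phi_0$ elsewhere.

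Let $\mathcal S_{mm'}$ be the set of $\mathbf y$ with exactly $\lfloor\phi_1d\rfloor$ and $\lfloor\phi_0(n-d)\rfloor$ flips in these two parts. Both likelihoods are constant on $\mathcal S_{mm'}$, and $\Gamma(\mathcal S_{mm'})\doteq1$. Stationarity of $s$ in (17) says that $e^{nA}W_p(\mathbf y|\mathbf x_m)\doteq e^{nB}W_{p'}(\mathbf y|\mathbf x_{m'})$ on this set. Their minimum thus has the same exponent as their weighted geometric mean, and

$$
\sum_{\mathbf y\in\mathcal S_{mm'}}\min\{e^{nA}W_p(\mathbf y|\mathbf x_m),\ e^{nB}W_{p'}(\mathbf y|\mathbf x_{m'})\}\doteq e^{n\psi(w)}. \tag{19}
$$

Let $\mathbf x_{m''}$ be a third codeword, also at distance $d$ from $\mathbf x_m$. It differs from $\mathbf x_{m'}$ in $2\ell\ge\delta n$ positions. In exactly $\ell$ of these, $\mathbf x_{m'}$ differs from $\mathbf x_m$. A vector in $\mathcal S_{mm'}\cap\mathcal S_{mm''}$ has equally many flips in these $\ell$ positions and in the other $\ell$.

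Under $\Gamma$, the two counts are independent binomials with parameters $\phi_1$ and $\phi_0$. If $b_1,b_0$ are their mass functions, the counts agree with probability

$$
\sum_i b_0(i)b_1(i)\le\Big(\sum_i\sqrt{b_0(i)b_1(i)}\Big)^2=e^{-\ell\zeta}\le e^{-n\delta\zeta/2}.
$$

Since $\delta\zeta/2>R$, a union bound over $m''$ shows that, for large $n$, at least half of $\mathcal S_{mm'}$ lies in no other $\mathcal S_{mm''}$. For each $m$, restrict the sum in (11) to these disjoint parts. By (18) and (19),

$$
K_n\ge N_d\,e^{n\psi(w)-o(n)}\ge e^{n\sigma-o(n)}
$$

along the subsequence. This contradiction proves (a).

*Part (b).* Since $R_0\le-\frac12\log Z$, condition (9) implies $R<R_0/5$. By Pinsker's inequality, the critical rate of $W_{p_0}$ is at least $\frac{1-Z}{2(1+Z)}\ge R_0/2$. Hence $E_r(R,p_0)=R_0-R$.

By Lemma 1 and (14), as $\eta'\to0$ we have $E_1\to R_0-R$ uniformly and $\xi^*\to1$. For small $\eta'$, part (a) therefore applies to every $\xi\in[\xi^*,1]$, which gives $\xi^{\rm opt}=\xi^*$. The last assertion follows from Corollary 2. ∎

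### Proof of Proposition 1

Lemma 1 gives $E_1(p)>0=E_1(p')$. For any $\xi>0$, let $Q$ correspond to $W_{p'}$ and $\tilde Q$ to $W_a$, with $a$ slightly above $p$. Then (12) holds with $(\theta,\theta')=(p,p')$, so $\xi^*=0$.

With training, use a balanced prefix and erase unless its fraction of flipped letters is at most $p+\epsilon$. The remaining letters carry rate $R'=R/(1-\alpha)$. Decode them so as to achieve (5) at rate $R'$, with $\Delta=R+T-R'-\epsilon$.

On $W_p$, the total error exponent is positive, since $R'+\Delta$ is below capacity. The second exponent is at least $(1-\alpha)[E_r(R',p)+\Delta]$, which exceeds $T$ for small $\alpha$ and $\epsilon$.

On $W_{p'}$, the noise on the prefix is independent of the rest, so the second exponent is at least

$$
\alpha D(p+\epsilon\|p')+(1-\alpha)\Delta=T+\alpha\big[D(p+\epsilon\|p')-D(p\|\tfrac12)\big]-(1-\alpha)\epsilon .
$$

Since $p'>1/2$, this exceeds $T$ when $\epsilon$ is small relative to $\alpha$. Hence some $\xi>0$ is achieved. ∎

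## Appendix: Proofs of Lemmas 1 and 2

### Proof of Lemma 1

The minimax argument in the proof of Theorem 1 shows that the two expressions in (3) have a common value $F$. It is finite, by the choice $\tilde Q=Q=P_X\times W_\theta$. Exchanging $\tilde Q$ and $Q$ in (1) gives $E_{\theta\theta}(1,1)=E_{\theta\theta}(0,1)$. Since $T>0$, no maximizer has $s=1$.

By Theorem 1, the pair $(F,F+T)$ is achievable on $\{\theta\}$. Forney's decoder minimizes the corresponding $K_n$, so it achieves this pair. Suppose that its total error exponent were at least $F+\epsilon$ along a subsequence. The converse in Theorem 1 holds along subsequences, so $(F+\epsilon,F+T)$ would satisfy (iii). That requires a maximizer with $s=1$. Hence $E_1(\theta)=F$.

The lower bound on $E_1$ follows from (5) and (iii). The upper bound follows by taking $\tilde Q=Q$ in (3).

Finally, suppose that $I(P_X\times W_\theta)=R+T$ and $F=0$. At a minimizer, the first term in (3) forces $\tilde Q=P_X\times W_\theta$ and $I(Q)\le R$. The second term then forces $Q=P_X\times W_\theta$, a contradiction. ∎

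### Proof of Lemma 2

Let $L_j(d)$ be $\binom nj^{-1/2}$ times the coefficient of $z^j$ in $(1-z)^d(1+z)^{n-d}$. These normalized Krawtchouk polynomials are orthonormal under the binomial$(n,1/2)$ law. Their products have nonnegative expansions in the $L_j$, and

$$
(n-2d)L_j=\sqrt{(j+1)(n-j)}\,L_{j+1}+\sqrt{j(n-j+1)}\,L_{j-1}.
$$

Delsarte's inequalities state that $\sum_dN_dL_j(d)\ge0$ for every code and every $j$ (see [16]).

Put $\tau=\tau(\omega)$, and restrict the tridiagonal matrix of the recurrence to the window $|j-\tau n|\le\sqrt n$. Its entries next to the diagonal are $n(\sqrt{\tau(1-\tau)}+o(1))$, so its top eigenvalue is $\lambda=n(1-2\omega+o(1))$. Let $(c_j)$ be a nonnegative unit eigenvector for $\lambda$, and put $S=\sum_jc_jL_j$.

The function $(n-2d-\lambda)S(d)$ consists of two boundary terms with nonnegative coefficients. Consequently,

$$
f(d)=(n-2d-\lambda+1)S(d)^2
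$$

has a nonnegative expansion with constant coefficient at least one. Delsarte's inequalities give $\sum_dN_df(d)\ge M$.

Now $f(d)\le(n+1)\sum_jL_j(d)^2$, with $j$ ranging over the window. In particular, $f(0)\le e^{nh(\tau)+o(n)}=o(M)$. Also $f(d)\le0$ for $d\ge(n-\lambda+1)/2=n(\omega+o(1))$. Hence there are $1\le d_n\le n(\omega+o(1))$ and $j$ in the window with

$$
N_{d_n}L_j(d_n)^2\ge e^{nR-o(n)}. \tag{20}
$$

Pass to a subsequence on which $d_n/n\to w$.

Choose $\omega'\in[\omega,1/2)$ and put $\tau'=\tau(\omega')$. On the circle $|z|^2=\tau'/(1-\tau')$, we have

$$
|1-z|^2=\frac{2t}{1-\tau'},\qquad |1+z|^2=\frac{2(1-t)}{1-\tau'}
$$

for some $t\in[\omega',1-\omega']$. Since $w\le\omega'$, the quantity $t^w(1-t)^{1-w}$ is largest at $t=\omega'$. Cauchy's coefficient estimate therefore gives

$$
\tfrac1n\log L_j(d_n)^2\le\log2+D(\tau\|\tau')-h(w)-D(w\|\omega')+o(1). \tag{21}
$$

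Take $\omega'=\omega+\kappa(\omega-w)$. Then

$$
D(w\|\omega')-D(w\|\omega)=\int_\omega^{\omega'}\frac{t-w}{t(1-t)}\,dt\ge4\kappa(\omega-w)^2 .
$$

For small $\kappa$, we have $\omega'<1/2$ and $D(\tau\|\tau')\le C_{\mathcal J}\kappa^2(\omega-w)^2$, where $C_{\mathcal J}$ depends only on $\mathcal J$. Fix such a $\kappa$ with $\kappa\le3/C_{\mathcal J}$. The lemma follows from (20), (21) and the identity $h(w)+D(w\|\omega)=h(\omega)+h'(\omega)(w-\omega)$. ∎

## References

[1] W. Huleihel, N. Weinberger and N. Merhav, "Erasure/list random coding error exponents are not universally achievable," arXiv:1410.7005.

[2] G. D. Forney, Jr., "Exponential error bounds for erasure, list, and decision feedback schemes," *IEEE Trans. Inf. Theory*, vol. 14, 1968.

[3] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, Cambridge University Press, 2011.

[4] İ. E. Telatar and R. G. Gallager, "New exponential upper bounds to error and erasure probabilities," *Proc. IEEE ISIT*, 1994.

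[5] A. Somekh-Baruch and N. Merhav, "Exact random coding exponents for erasure decoding," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[6] S. Tridenski and R. Zamir, "Exponential source/channel duality," arXiv:1701.07695.

[7] N. Merhav and M. Feder, "Minimax universal decoding with an erasure option," *IEEE Trans. Inf. Theory*, vol. 53, 2007; arXiv:cs/0604069.

[8] P. Moulin, "A Neyman–Pearson approach to universal erasure and list decoding," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[9] N. Weinberger and N. Merhav, "Simplified erasure/list decoding," arXiv:1412.1964.

[10] N. Elkayam and M. Feder, "Universal decoding via the pairwise error probability," arXiv:2609.27887.

[11] B. Nakiboğlu and L. Zheng, "Errors-and-erasures decoding for block codes with feedback," arXiv:0903.4386.

[12] E. Levitan and N. Merhav, "A competitive Neyman–Pearson approach to universal hypothesis testing with applications," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

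[13] A. Somekh-Baruch, "An upper bound on the reliability function of the DMC," arXiv:2209.00968; see also arXiv:2203.08524.

[14] S. Litsyn, "New upper bounds on error exponents," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[15] A. Barg and A. McGregor, "Distance distribution of binary codes and the error probability of decoding," arXiv:cs/0407011.

[16] R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, "New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities," *IEEE Trans. Inf. Theory*, vol. 23, 1977.

[17] A. Ashikhmin, A. Barg and S. Litsyn, "Estimates of the distance distribution of codes and designs," *IEEE Trans. Inf. Theory*, vol. 47, 2001.
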